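\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{idea}{Idea of the proof}
\numberwithin{equation}{section}

\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\CFh}{\widehat{\mathit{CF}}}
\newcommand{\Fh}{\widehat{F}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Int}{Int}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\de}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
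\newcommand{\bd}{\boldsymbol{\delta}}

\begin{document}

\title{Concordance maps and the two homological gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18; 57R58}
\keywords{Concordance; Knot Floer homology; Gradings}

\begin{abstract}
Juh\'asz and Marengon proved that the map induced on knot Floer homology by a
decorated concordance in a homology $S^3 \times I$ is bigraded, and that it
extends to a morphism of the spectral sequences converging to $\HFh(S^3)$ which
is the identity in the limit. We give a short proof. The Alexander shift of the
2-handle map is half the difference of its degrees at the two basepoints.
These degrees are equal, because each is determined by the non-vanishing of the
map induced by the ambient cobordism.
\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology of Ozsv\'ath--Szab\'o~\cite{OSknots} and
Rasmussen~\cite{Ras} comes from a filtration that a knot $K \subset S^3$ induces
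on the complex $\CFh(S^3)$. With $\Z_2$ coefficients, which we use for all Floer
groups, the filtration gives a spectral sequence
\[
E^1 = \bigoplus_{i,j \in \Z} \HFKh_j(K,i) \Rightarrow \HFh(S^3) \cong \Z_2.
\]
Here $i$ is the Alexander grading and $j$ the homological grading. The
$E^\infty$ page lies in a single Alexander grading, called
$\tau(K)$~\cite{OStau}. Juh\'asz~\cite{cob} made the $E^1$ page functorial under
decorated cobordisms. We are concerned with the following ones.

\begin{defn}
A \emph{decorated knot} $(K,P)$ is a knot with two marked points that cut it into
arcs labelled $R_+$ and $R_-$. Let $(K_0,P_0)$ and $(K_1,P_1)$ be decorated knots
in $S^3$. A \emph{decorated concordance} $\CC = (X,F,\sigma)$ between them
consists of
\begin{enumerate}
\item a connected, oriented cobordism $X$ from $S^3$ to $S^3$ with
$H_1(X;\Z) = H_2(X;\Z) = 0$,
\item a properly embedded annulus $F \subset X$ with boundary $K_0 \cup K_1$, and
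\item a pair $\sigma$ of disjoint arcs on $F$, one joining the two arcs labelled
$R_+$, and the other the two labelled $R_-$.
\end{enumerate}
\end{defn}

We write $F_\CC$ for the map that \cite{cob} assigns to $\CC$. Naming the points
of $P_r$ as $w_r$ and $z_r$ amounts to orienting $K_r$. As in~\cite{JM}, the
names are carried along the concordance, so $w_0$ and $w_1$ lie in the same
component of $F \setminus \sigma$. Our purpose is to give a short proof of the
following result.

\begin{thm}[{Juh\'asz--Marengon \cite[Theorem~1.2]{JM}}] \label{thm:main}
For every decorated concordance $\CC$ from $(K_0,P_0)$ to $(K_1,P_1)$ and all
$i$, $j \in \Z$,
\[
F_\CC\left(\HFKh_j(K_0,P_0,i)\right) \subseteq \HFKh_j(K_1,P_1,i).
\]
Moreover, let $(\Sigma_r,\ba_r,\bb_r,w_r,z_r)$ be any admissible diagram of
$(K_r,P_r)$ for $r \in \{0,1\}$. Then some filtered chain map
\[
f_\CC \colon \CFh(\Sigma_0,\ba_0,\bb_0,w_0) \to \CFh(\Sigma_1,\ba_1,\bb_1,w_1)
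\]
of homological degree zero induces $F_\CC$ on the $E^1$ page, and the identity of
$\Z_2$ on both the total homology and the $E^\infty$ page.
\end{thm}

Most of the original proof concerns the Alexander grading. It compares the Chern
classes of relative $\spinc$ structures at the two ends of the exterior of $F$,
using an almost complex structure adapted to a contact structure on its boundary
\cite[Section~3.1]{JM}. It then follows these classes through the handle
attachments, and uses finger moves to build a triangle on which the Alexander
shift can be evaluated \cite[Sections~5.6--5.10]{JM}. The homological grading is
treated afterwards, by a separate and much shorter argument
\cite[Section~6]{JM}.

Later work gave general grading formulas. Juh\'asz and Marengon~\cite{JM2}
treated link cobordisms in $Y \times I$. Zemke~\cite{Zgr} treated the maps he
had constructed in~\cite{Zfun} for arbitrary link cobordisms, by defining
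absolute gradings from surgery presentations of link complements and proving
their invariance by Kirby calculus. The hat versions of his maps agree with
those of Juh\'asz~\cite{JZ}, which gives a second route to
Theorem~\ref{thm:main}.

We show that, for a concordance, the Alexander shift needs no computation of its
own.

\begin{idea}
Each basepoint $p \in \{w,z\}$ gives a homological grading $\gr_p$, and the
Alexander grading is $(\gr_w - \gr_z)/2$. Build $X$ from handles disjoint from
$F$, and forget either basepoint. Since $H_2(X) = 0$, the 2-handle map is
homogeneous on the chain level. Since $X$ induces a non-zero map on $\HFh(S^3)$,
its degree must cancel those of the 1- and 3-handle maps. So the degree is the
same for $w$ and for $z$, and the Alexander shift is zero. All the other maps are
dealt with by normalizing the gradings to have mean zero.
\end{idea}

The proof uses no relative $\spinc$ structures, finger moves, or grading formulas
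for link cobordisms, and it does not assume that $\tau$ is a concordance
invariant. Besides the construction and basic properties of the Floer groups and
cobordism maps, we quote two results, both of which are also quoted in~\cite{JM}.
One says that a product contact collar has trivial gluing map. The other is the
non-vanishing statement above (Theorem~\ref{thm:OS}), which involves no knot.

The closest earlier argument is that of \cite[Section~6]{JM}, which is
essentially the case $p = w$ of Lemma~\ref{lem:2handles}. The reduction in
Section~\ref{sec:gluing} and the statement of Lemma~\ref{lem:periodic} are also
from~\cite{JM}; we include proofs of all three. The relation between the three
gradings is a form of the conjugation symmetry of~\cite{OSknots}, and its use for
cobordism maps is prominent in~\cite{Zgr}. Comparing $\tau$ by running a
cobordism both ways goes back to Rasmussen~\cite{Ras2} and Sarkar~\cite{Sarkar},
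and is suggested in~\cite{JM}. What we add is that the same degree argument at
$z$, together with the mean zero normalization, replaces the whole analysis of
the Alexander grading.

Section~\ref{sec:gradings} sets up the gradings. In Section~\ref{sec:maps}, we
recall the construction of $F_\CC$ and define $f_\CC$. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}.

\section{Gradings on the knot Floer complex} \label{sec:gradings}

\subsection{The three gradings}

We identify classes of Whitney disks and triangles with their domains. A
\emph{periodic domain} is a domain whose boundary is a linear combination of
whole attaching curves; it may cover the basepoints. A doubly pointed Heegaard
diagram or triple is \emph{admissible} if each non-zero periodic domain with
$n_w = n_z = 0$ has multiplicities of both signs.

From now on, a \emph{diagram} is an admissible doubly pointed diagram
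$\cH = (\Sigma,\ba,\bb,w,z)$ of a null-homologous knot $K$ in
$Y \cong \#^k(S^1 \times S^2)$, for some $k \ge 0$. Every periodic domain $\cP$
of $\cH$ satisfies
\begin{equation} \label{eqn:wz}
n_w(\cP) = n_z(\cP),
\end{equation}
since the difference is, up to sign, the intersection number of $K$ with the
2-cycle obtained by capping off $\cP$. So $\cH$ is weakly admissible for each
basepoint separately. The $\spinc$ structures that $w$ and $z$ assign to a
generator also agree, as they differ by $\pm\PD[K] = 0$
\cite[Lemma~2.19]{OSdisks}. Let $C(\cH)$ be the span of the generators that
represent the unique torsion $\spinc$ structure $\s_0$ on $Y$. When $Y = S^3$,
these are all the generators.

For $p \in \{w,z\}$, let $\de_p$ be the differential on $C(\cH)$ that counts
disks with $n_p = 0$. Its homology is $\HFh(Y,\s_0)$, which has dimension $2^k$.
Let $\de_{w,z}$ count disks with $n_w = n_z = 0$, and denote its homology by
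$\HFKh(\cH)$.

Any two generators $\x$ and $\y$ of $C(\cH)$ are joined by some
$\phi \in \pi_2(\x,\y)$, and the formulas
\begin{equation} \label{eqn:rel}
\gr_p(\x) - \gr_p(\y) = \mu(\phi) - 2n_p(\phi), \qquad
A(\x) - A(\y) = n_z(\phi) - n_w(\phi)
\end{equation}
give well-defined relative $\Z$-gradings \cite{OSdisks,OSknots}. All three
descend to $\HFKh(\cH)$. The grading $A$ defines the knot filtration on
$(C(\cH),\de_w)$, whose associated graded complex is $(C(\cH),\de_{w,z})$. In
particular, $\HFKh(\cH) \neq 0$.

\begin{defn} \label{def:mean}
The \emph{mean} of a grading on a non-zero, finite dimensional vector space is
its average over a homogeneous basis. We lift the relative
gradings~\eqref{eqn:rel} to $\Q$-valued gradings by requiring that $\gr_p$ have
mean zero on $H_*(C(\cH),\de_p)$, and that $A$ have mean zero on $\HFKh(\cH)$.
\end{defn}

For $Y = S^3$, this puts the generator of $\HFh(S^3)$ in degree zero, so $\gr_w$
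is the usual homological grading. Likewise, $A$ is the usual Alexander grading,
because the latter satisfies $\dim \HFKh(K,i) = \dim \HFKh(K,-i)$
\cite[Section~3]{OSknots}.

\subsection{Naturality maps} \label{sec:nat}

We use the invariance of the knot filtration in the following form; see
\cite[Theorem~3.1 and its proof]{OSknots} and~\cite{Ras}. If $\cH$ and $\cH'$ are
diagrams of the same decorated knot, a sequence of Heegaard moves between them
induces a chain homotopy equivalence
\[
f_{\cH,\cH'} \colon (C(\cH),\de_w) \to (C(\cH'),\de_w).
\]
For suitable lifts of the relative gradings, it preserves $\gr_w$ and is filtered
with respect to $A$. On $\HFh$ and on $\HFKh$, it induces the canonical
isomorphisms of~\cite{JTZ}.

A graded isomorphism preserves means. Hence $f_{\cH,\cH'}$ preserves $\gr_w$ and
is filtered for the lifts of Definition~\ref{def:mean} as well, with the same
associated graded map. A diffeomorphism of decorated knots merely relabels the
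generators, and we count such relabellings among the naturality maps.

\subsection{Exchanging the basepoints}

\begin{lem} \label{lem:half}
In every diagram, $2A = \gr_w - \gr_z$.
\end{lem}

\begin{proof}
By~\eqref{eqn:rel}, the two sides differ by a constant. Since $A$ has mean zero
on $\HFKh(\cH)$, it suffices to show that $\gr_w$ and $\gr_z$ have the same mean
there.

The diagram $\overline{\cH} = (-\Sigma,\bb,\ba,z,w)$ has the same generators and
disk counts as $\cH$, with the roles of the basepoints exchanged. So
$\HFKh(\overline{\cH})$, with the homological grading of its first basepoint, is
$(\HFKh(\cH),\gr_z)$. On the other hand, $\overline{\cH}$ represents the same
oriented knot in $Y$ as $\cH$, and sliding the basepoints half way around the
knot matches the decorations. By Section~\ref{sec:nat}, the graded vector spaces
$(\HFKh(\cH),\gr_w)$ and $(\HFKh(\cH),\gr_z)$ are isomorphic.
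\end{proof}

\section{Knot concordance maps} \label{sec:maps}

Fix a decorated concordance $\CC = (X,F,\sigma)$ from $(K_0,P_0)$ to $(K_1,P_1)$.

\subsection{The gluing map} \label{sec:gluing}

Let $M_0$ be the exterior of $K_0$, with a meridional suture over each point of
$P_0$. The unit normal bundle $Z$ of $F$ carries an $S^1$-invariant contact
structure $\xi$ with dividing set $\sigma$, which is unique up to isotopy. By
definition~\cite{cob}, $F_\CC$ is the contact gluing map
\[
\Phi_{-\xi} \colon \SFH(M_0) \to \SFH(M_0 \cup -Z),
\]
followed by the maps for a decomposition of the exterior of $F$ into 1-, 2-, and
3-handles, attached in this order along the interior of $M_0 \cup -Z$.

Choose coordinates $(\varphi,t) \in S^1 \times I$ on $F$ in which
$\sigma = \{\cos\varphi = 0\}$ and the marked points lie on
$\{\sin\varphi = 0\}$. Trivialize $Z$, with fibre coordinate $u$. By uniqueness,
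we can take
\[
\xi = \ker(\cos\varphi \, du \pm \sin\varphi \, dt),
\]
where the sign is dictated by the orientation. This is invariant in $t$, and its
dividing set on each torus $\{t = \text{const}\}$ is $\{\sin\varphi = 0\}$.
Honda, Kazez, and Mati\'c \cite[Theorem~6.1]{HKM} showed that the gluing map for
an $I$-invariant collar is the identity, once the collar is absorbed by a
diffeomorphism.

Thus $F_\CC$ is a composition of handle maps and naturality maps. The handles
are attached to $S^3 \times I$ away from $K_0$ and build $X$. The knot and its
two basepoints persist throughout, and the knot sweeps out $F$.

\subsection{Diagrams for the handles} \label{sec:handles}

Write $X = X_1 \cup X_2 \cup X_3$, where $X_i$ contains the $i$-handles. Let $a$
be the number of 1-handles and $b$ the number of 3-handles. After each 1-handle,
the 3-manifold is a connected sum of copies of $S^1 \times S^2$. The knot is
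null-homologous in it, since the feet of the handles can be taken off a Seifert
surface of $K_0$. Reading $X$ backwards, the same is true before each 3-handle.
So Section~\ref{sec:gradings} applies at all these levels.

Given a diagram $\cH$, form $\cH^+$ by attaching a tube with both feet in the
region containing $w$. Add an $\alpha$-curve and a $\beta$-curve that encircle
the tube and meet in two points $\theta^\pm$, so that they bound two bigons from
$\theta^+$ to $\theta^-$. The 1-handle map $C(\cH) \to C(\cH^+)$ and the 3-handle
map $C(\cH^+) \to C(\cH)$ are
\begin{equation} \label{eqn:13}
\x \mapsto \x \times \theta^+
\qquad \text{and} \qquad
\x \times \theta^- \mapsto \x, \quad \x \times \theta^+ \mapsto 0,
\end{equation}
respectively. In the sutured theory, the feet may lie in any regions that contain
basepoints; see \cite[Section~7]{cob} and \cite[Section~2.1]{JZ}. With our
choice, \eqref{eqn:13} also gives the 1- and 3-handle maps of Ozsv\'ath and
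Szab\'o \cite[Section~4]{OStri} for closed 3-manifolds based at $w$.

The 2-handles are described by an admissible triple $(\Sigma,\ba,\bb,\bd,w,z)$
subordinate to a bouquet for the attaching link \cite[Section~6]{cob}. The
diagrams $\cH_{\alpha,\beta}$ and $\cH_{\alpha,\delta}$ represent the two ends of
$X_2$. The diagram $\cH_{\beta,\delta}$ represents an unknot in a connected sum
of copies of $S^1 \times S^2$. It has $w$ and $z$ in the same region, and
$C(\cH_{\beta,\delta})$ has a distinguished top generator $\theta$. The
4-manifold $X_\triangle$ associated with the triple is bounded by the 3-manifolds
of these three diagrams, and $X_2$ is obtained from it by filling in the last
one. In particular, $X_\triangle$ embeds in the interior of $X$.

\begin{lem} \label{lem:periodic}
Every periodic domain of the triple is a sum of periodic domains of
$\cH_{\alpha,\beta}$, $\cH_{\beta,\delta}$, and $\cH_{\alpha,\delta}$.
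\end{lem}

\begin{proof}
Modulo multiples of $\Sigma$, capping off identifies the periodic domains of the
triple with $H_2(X_\triangle)$, and those of each diagram with $H_2$ of the
corresponding boundary component \cite[Proposition~2.15 and Section~8.1]{OSdisks}.
So the claim is that $H_2(\de X_\triangle) \to H_2(X_\triangle)$ is onto. This
holds because the next map in the exact sequence of the pair,
\[
H_2(X_\triangle) \to H_2(X_\triangle,\de X_\triangle)
\cong H_2(X, X \setminus \Int X_\triangle),
\]
factors through $H_2(X) = 0$.
\end{proof}

\subsection{The chain map $f_\CC$} \label{sec:chainmap}

By Lemma~\ref{lem:periodic}, equation~\eqref{eqn:wz} holds for the periodic
domains of the triple. The triple is therefore weakly admissible for each
$p \in \{w,z\}$, and we have chain maps
\begin{gather*}
g_p \colon (C(\cH_{\alpha,\beta}),\de_p) \to (C(\cH_{\alpha,\delta}),\de_p), \\
g_p(\x) = \sum_{\y} \;
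\sum_{\substack{\psi \in \pi_2(\x,\theta,\y) \\ \mu(\psi) = n_p(\psi) = 0}}
\#\mathcal{M}(\psi) \, \y,
\end{gather*}
where $\y$ runs over the generators of $C(\cH_{\alpha,\delta})$.

The 2-handle map in $F_\CC$ is the analogous count of triangles with
$n_w = n_z = 0$ \cite[Definition~6.8]{cob}. Discarding the generators in
non-torsion $\spinc$ structures does not affect $F_\CC$. Indeed, there are none
at either end of $X$, and the other factors of $F_\CC$ do not mix torsion and
non-torsion generators.

\begin{defn}
The map $f_\CC$ is the composition of the $a$ 1-handle maps, the map $g_w$, and
the $b$ 3-handle maps. Naturality maps are inserted wherever the diagram changes,
including at the two given diagrams of Theorem~\ref{thm:main}.
\end{defn}

As $H^2(X) = 0$, there is only one $\spinc$ structure on $X$. Let $\Fh_X$ be the
corresponding cobordism map of~\cite{OStri}. A $\spinc$ structure on $X_2$
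extends over $X_1$ and $X_3$ exactly when it is torsion at both ends. So $g_p$ is
the 2-handle map in the definition of $\Fh_X$, computed with basepoint $p$. In
particular, $f_\CC$ induces $\Fh_X$ on the total homology.

The following is the case $b_2 = 0$ of \cite[Lemma~3.4]{OStau}, applied to $X$
with one end capped off by a ball.

\begin{thm}[Ozsv\'ath--Szab\'o] \label{thm:OS}
If $X$ is a connected, oriented cobordism from $S^3$ to $S^3$ with
$H_1(X) = H_2(X) = 0$, then $\Fh_X \colon \HFh(S^3) \to \HFh(S^3)$ is an
isomorphism.
\end{thm}

\section{Concordance maps preserve the gradings and the filtration}
\label{sec:proof}

\subsection{1- and 3-handles}

\begin{lem} \label{lem:13handles}
The maps~\eqref{eqn:13} commute with $\de_w$, raise $\gr_w$ by $1/2$, and
preserve $A$.
\end{lem}

\begin{proof}
Both feet of the tube lie in the region of $w$. So a domain in $\cH^+$ with
$n_w = 0$ is the disjoint union of such a domain in $\cH$ and a combination of
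the two bigons. The contributions of the bigons to the differential cancel. Thus
\[
C(\cH^+) = C(\cH) \otimes \langle \theta^+, \theta^- \rangle
\]
for both $\de_w$ and $\de_{w,z}$, with zero differential on the second factor.

By subtracting multiples of $\Sigma$, we can evaluate~\eqref{eqn:rel} on domains
with $n_w = 0$. It follows that
\[
\gr_w(\x \times \theta^\pm) = \gr_w(\x) \pm \tfrac12 + c, \qquad
A(\x \times \theta^\pm) = A(\x) + c'
\]
for constants $c$ and $c'$. Taking means over $H_*(C(\cH^+),\de_w)$ and
$\HFKh(\cH^+)$, respectively, gives $c = c' = 0$.
\end{proof}

\subsection{2-handles}

\begin{lem} \label{lem:2handles}
Let $\x \in C(\cH_{\alpha,\beta})$ and $\y \in C(\cH_{\alpha,\delta})$ be
generators, and let $\psi \in \pi_2(\x,\theta,\y)$. Then, for $p \in \{w,z\}$,
\begin{equation} \label{eqn:degree}
\gr_p(\y) - \gr_p(\x) = 2n_p(\psi) - \mu(\psi) - \frac{a+b}{2}.
\end{equation}
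Consequently,
\begin{equation} \label{eqn:alex}
A(\y) - A(\x) = n_w(\psi) - n_z(\psi).
\end{equation}
\end{lem}

\begin{proof}
Fix $p$, and set
\[
d_p(\psi) = \gr_p(\y) - \gr_p(\x) + \mu(\psi) - 2n_p(\psi).
\]
Both $\mu$ and $n_p$ are additive. So, by~\eqref{eqn:rel}, $d_p(\psi)$ does not
change if we splice a disk into $\psi$ at $\x$ or at $\y$, or a disk in
$\pi_2(\theta,\theta)$ at $\theta$.

Any other triangle $\psi' \in \pi_2(\x',\theta,\y')$ as in the statement arises
from $\psi$ in this way. Indeed, after splicing in disks from $\x'$ to $\x$ and
from $\y$ to $\y'$, the two triangles have the same corners. They then differ by
a periodic domain of the triple. By Lemma~\ref{lem:periodic}, this is a sum of
domains of disks in $\pi_2(\x',\x')$, $\pi_2(\theta,\theta)$, and
$\pi_2(\y',\y')$. Hence $d_p(\psi)$ is a constant $d_p$, and $g_p$ is homogeneous
of degree $d_p$ with respect to $\gr_p$.

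Now compute $\Fh_X$ with basepoint $p$. That is, use $g_p$ for the 2-handles, and
attach the tubes for the 1- and 3-handles in the region of $p$. We apply
Section~\ref{sec:nat} and Lemma~\ref{lem:13handles}, with the names of the
basepoints exchanged if $p = z$. They show that the naturality maps preserve
$\gr_p$, and that each 1- or 3-handle raises it by $1/2$. So $\Fh_X$ has degree
$d_p + (a+b)/2$. It is non-zero by Theorem~\ref{thm:OS}, and $\HFh(S^3)$ is
supported in degree zero. Therefore $d_p = -(a+b)/2$, which
is~\eqref{eqn:degree}.

To obtain~\eqref{eqn:alex}, subtract the case $p = z$ from the case $p = w$ and
use Lemma~\ref{lem:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A triangle $\psi \in \pi_2(\x,\theta,\y)$ that contributes to $g_w$ has
$\mu(\psi) = n_w(\psi) = 0$. It has a holomorphic representative, so
$n_z(\psi) \ge 0$. By Lemma~\ref{lem:2handles},
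\[
\gr_w(\y) = \gr_w(\x) - \frac{a+b}{2}
\qquad \text{and} \qquad
A(\y) = A(\x) - n_z(\psi).
\]
Hence $g_w$ is filtered, and its associated graded map counts exactly the
triangles with $n_w = n_z = 0$. This is the 2-handle map in $F_\CC$.

By Section~\ref{sec:nat} and Lemma~\ref{lem:13handles}, the other factors of
$f_\CC$ are also homogeneous filtered chain maps, and on the $E^1$ page they
induce the corresponding factors of $F_\CC$. So $f_\CC$ is a filtered chain map
of homological degree
\[
\frac a2 - \frac{a+b}{2} + \frac b2 = 0
\]
that induces $F_\CC$ on the $E^1$ page. In particular, $F_\CC$ preserves both
gradings. On the total homology, $f_\CC$ induces $\Fh_X$, which is the identity
of $\Z_2$ by Theorem~\ref{thm:OS}.

It remains to consider the $E^\infty$ page. For the knot $K_r$, this is the
associated graded space of $\HFh(S^3)$, whose generator has filtration level
$\tau(K_r)$. As $f_\CC$ is filtered and preserves the generator,
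$\tau(K_1) \le \tau(K_0)$. Reversing the orientation of $X$ turns $\CC$ into a
decorated concordance from $(K_1,P_1)$ to $(K_0,P_0)$, which gives the opposite
inequality. So the generator has the same filtration level on both sides, and
$f_\CC$ induces the identity on the $E^\infty$ page.
\qed

\end{document}
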